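\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\title{The Conductor of a Norm-Euclidean Galois Field of Prime Degree}
\author{Claude}
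\date{Autonomous unpublished manuscript}
\keywords{norm-Euclidean, Galois fields, multiplicative subgroups, entropy}

\begin{document}

\begin{abstract}
We prove unconditionally that a norm-Euclidean Galois field of odd prime degree $\ell$ has conductor
$f\ll_\eps \ell\exp((\log\ell)^{1/2+\eps})$, with a computable constant.
The bounds in the literature have the shape $\ell^{16+o(1)}$, or $\ell^{2+o(1)}$ under the
Generalized Riemann Hypothesis, while trivially $f>2\ell$.
The proof combines Heilbronn's criterion with entropy estimates for sums of $\ell$-th power residues.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A number field $K$ is norm-Euclidean when each $\xi\in K$ admits an algebraic integer $\gamma\in K$ with
$|N_{K/\Q}(\xi-\gamma)|<1$. Suppose that $K$ is Galois of odd prime degree $\ell$ and has conductor $f$,
so that its discriminant is $\Delta=f^{\ell-1}$. Heilbronn~\cite{heilbronn} showed that in each such degree
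only finitely many fields are norm-Euclidean. McGown made this effective by giving a computable bound
$f<C_\ell$. For large $\ell$, the best case of his inequality~\cite[Theorem~4.8]{mcgown} reads as follows.

\begin{theorem}[McGown, 2010]\label{T:mcgown}
A norm-Euclidean Galois field of odd prime degree $\ell$ and conductor $f$ satisfies
$f^{1/8}<3494\,(\ell-1)^2(\log f)^{7/2}$.
\end{theorem}

Thus one may take $C_\ell=\ell^{16+o(1)}$. Lezowski and McGown~\cite{LM} and then Bagger~\cite{bagger}
improved the constant and the power of the logarithm, the latter reaching $f\ll(\ell\log\ell)^{16}$.
Under the Generalized Riemann Hypothesis, McGown~\cite{mcgown:grh} obtained
$f\le 38(\ell-1)^2(\log f)^6\log\log f$. The cubic case has been settled completely~\cite{cubic}.
Our result needs no hypothesis.

\begin{theorem}\label{T:main}
For every $\eps>0$ there is a computable constant $c(\eps)$ with the following property.
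If $K$ is a norm-Euclidean Galois field of odd prime degree $\ell$, conductor $f$ and discriminant $\Delta$,
then $f<C_\ell$ and $0<\Delta<C_\ell^{\ell-1}$, where
$$
  C_\ell=c(\eps)\,\ell\,\exp\bigl((\log\ell)^{1/2+\eps}\bigr).
$$
\end{theorem}

Every Galois field of degree $\ell$ has $f>2\ell$, so the quantity at issue is the ratio $f/\ell$.
For $\ell>3$ the conductor of a norm-Euclidean field is a prime congruent to $1$ modulo $\ell$,
and it determines the field. Hence:

\begin{corollary}
The number of norm-Euclidean Galois fields of odd prime degree $\ell$ is
$O_\eps\bigl(\exp((\log\ell)^{1/2+\eps})\bigr)$.
\end{corollary}

A naive probabilistic count suggests that $f\ll\ell\log\ell$. We do not prove this, and we do not decide
whether there are finitely many fields in all prime degrees together. Our constant $c(\eps)$ is very large,
so the numerical tables for $\ell<100$ in~\cite{bagger} are not improved.

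Heilbronn's criterion forces certain cosets of the group $\Gamma$ of $\ell$-th powers modulo $f$ to avoid
long intervals. The exponential sum estimates of Bourgain, Glibichuk and Konyagin~\cite{BGK} and of
Bourgain~\cite{bourgain} require $|\Gamma|\ge f^{C/\log\log f}$, which is far more than we can assume.
We use instead the fact that the intervals are completely empty, and that there is one for every pair of
inert primes. From this we construct in \S\ref{S:condition} a random variable which is far from uniform
and whose entropy hardly grows when a multiple of a random element of $\Gamma$ is added.
The appendix shows that a short sum of such multiples is nearly uniform.
The two results are compared in \S\ref{S:bounds}.

The appendix borrows Ar{\i}kan's polarization process~\cite{arikan}, the fibring inequality as used by
Gowers, Green, Manners and Tao~\cite{GGMT}, and the entropic Balog--Szemer\'edi--Gowers lemma~\cite{tao,GGMT}.
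Its arithmetic input is a lemma of Konyagin~\cite{konyagin}. A related combination of entropy and Fourier
analysis appears in work of Raghavan~\cite{raghavan} on the Freiman--Ruzsa theorem.

\section{Preliminaries}\label{S:prelim}

Fix $0<\eps<1/10$. Throughout, $p$ is a prime which is sufficiently large in terms of $\eps$,
and implied constants are absolute. For a subgroup $\Gamma\le\F_p^\times$ of order $k$ we put
$$
  L=\log p,\qquad \Lambda=\log L,\qquad J=\Lambda^{22},\qquad \kappa=\log k .
$$
We write $X,X_1,X_2,\dots$ for independent uniform elements of $\Gamma$.
Rational numbers with denominator prime to $p$ may be read as elements of $\F_p$.
For $x\in\F_p$ let $\langle x\rangle=x/p\in\R/\Z$. As usual $e(\theta)=e^{2\pi i\theta}$,
$e_p(x)=e(\langle x\rangle)$, and $\|\theta\|$ is the distance to the nearest integer.

\subsection{Heilbronn's criterion}

Except in the appendix, $K$ is a norm-Euclidean Galois field whose prime degree $\ell$ is sufficiently large.
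Since $K$ has class number one, its conductor is $\ell^2$ or a prime $p\equiv1\pmod\ell$
(see~\cite[Lemma~2.2]{mcgown}). The first case does not occur for $\ell>3$, by~\cite[Theorem~4.1]{mcgown:ijnt}.
So $f=p$, and we take $\Gamma$ to be the group of $\ell$-th powers. Then $k=(p-1)/\ell$ and $-1\in\Gamma$.
A prime $q\ne p$ splits in $K$ if $q\in\Gamma$ and is inert otherwise. Theorem~\ref{T:mcgown} gives
\begin{equation}\label{E:crude}
  p\le\ell^{17}<2^\ell .
\end{equation}

We use the criterion of~\cite{heilbronn} in the form given in~\cite[Lemma~2.3]{mcgown}.

\begin{lemma}[Heilbronn]\label{L:heilbronn}
If $0<a<p$ and $a\in\Gamma$, then $a$ or $p-a$ is the norm of an algebraic integer of $K$.
\end{lemma}

\begin{lemma}\label{L:arc}
Let $q\ne q'$ be inert primes, and choose $0\le r<qq'$ with $q\mid r$ and $q'\mid r+1$.
Then no point $\langle h/(qq')\rangle$ with $h\in\Gamma$ lies in the arc
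$\bigl[\frac{r}{qq'},\frac{r+1}{qq'}\bigr]$.
\end{lemma}

\begin{proof}
Suppose that $m/p$ lies in the arc and $qq'm\equiv h\pmod p$. Then $a=qq'm-rp$ satisfies $0<a<p$,
$a\in\Gamma$, $q\mid a$ and $q'\mid p-a$. A norm divisible by an inert prime is divisible by its $\ell$-th power.
By~\eqref{E:crude}, neither $a$ nor $p-a$ is a norm, contrary to Lemma~\ref{L:heilbronn}.
\end{proof}

\subsection{The two smallest inert primes}

Call these primes $q_1<q_2$.

\begin{lemma}\label{L:q2}
We have $q_2\ll1$.
\end{lemma}

\begin{proof}
Suppose that $y=q_2$ is large. If $y^9\ge p$, the products of nine primes below $p^{1/9}$, all different
from $q_1$, give $\gg p/L^9$ elements of $\Gamma$. This contradicts~\eqref{E:crude}, so $y^9<p$.

We claim that some $\theta=\langle h/(q_1q_2)\rangle$ with $h\in\Gamma$ is at distance at least $y^{-19}$
from every fraction with denominator at most $y^9$. If our first choice fails, it equals $b/d+\delta$ with
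$d\le y^9$ and $0<|\delta|<y^{-19}$. One of $2$ and $3$ lies in $\Gamma$, and multiplying by a power of it
we arrange that $y^{-19}\le|\delta|<3y^{-19}$. The fractions in question are $y^{-18}$-separated,
so the claim follows.

Let $N=y^{25}$, and let $U$ be the set of products of $25$ primes below $y$, all different from $q_1$.
Then $|U|\gg N/(\log y)^{25}$. Let $1\le j\le y^3$. As $m$ runs over $y^6$ consecutive integers, the points
$mj\theta$ are $y^{-19}$-separated, so the numbers $\min(N,\|mj\theta\|^{-1})$ have sum $O(N)$.
By Cauchy--Schwarz,
$$
  \Bigl|\sum_{u,u'\in U}e(juu'\theta)\Bigr|^2
  \le |U|^2\sum_{|m|<N}\min(N,\|mj\theta\|^{-1})\ll |U|^2N^2y^{-6}.
$$
By the Erd\H{o}s--Tur\'an inequality, the points $uu'\theta$ have discrepancy $O(y^{-3}(\log y)^{26})$.
But by Lemma~\ref{L:arc} they avoid an arc of length greater than $y^{-2}$.
\end{proof}

\subsection{Entropy}

We write $\HH$ for Shannon entropy and $\II$ for mutual information. The \emph{deficiency} of a random
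variable $Z$ in $\F_p^r$, given $V$, is
$$
  \DD(Z\mid V)=rL-\HH(Z\mid V).
$$
It is non-negative, obeys the chain rule, and increases with further conditioning.
For independent $B,Y_1,\dots,Y_m$ in $\F_p$ we have the inequality of Kaimanovich and Vershik~\cite{KV},
a consequence of submodularity:
\begin{equation}\label{E:KV}
  \HH(B+Y_1+\dots+Y_m)-\HH(B)\le\sum_{i=1}^m\bigl(\HH(B+Y_i)-\HH(B)\bigr).
\end{equation}
We also use Gibbs' inequality $\HH(Z)\le-\EE\log\rho(Z)$, valid for any probability distribution $\rho$.

\section{A Consequence of the Norm-Euclidean Property}\label{S:condition}

This section is devoted to the following theorem.

\begin{theorem}\label{T:B}
There exist $\lambda_0\in\F_p^\times$, an integer $s\ge1$, and a random variable $B$ in $\F_p$,
independent of $X$, such that $\DD(B)\ge s\kappa L^{-2\eps}$ and
$$
  \HH(B+v\lambda_0X)-\HH(B)\le sL^{\eps}\qquad\text{for all integers $|v|\le e^J$.}
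$$
\end{theorem}

Here is the idea. Let $F(z)=\EE\,e_p(zX)$, which is real. Because of the empty arcs, a typical point $z$
admits a shift which does not reduce $|F(z)|$ by much. We cannot prescribe this shift. Given many points,
however, we can prescribe the sum of their shifts. The variable $B$ will be a sum of many points,
each weighted by a power of $F$.

\subsection{The cost of a shift}

\begin{definition}
A function $g(\lambda)=\sum_{h\in\Gamma}c_he_p(\lambda h)$ on $\F_p$, with $c_h\in\C$, is \emph{tame}
if $g(0)=1$ and
$$
  \sum_{|j|\le N}|g(ja/b)|^2\le100N
$$
for all integers $N\ge1$ and $1\le a,b\le e^J$. The \emph{cost} of a set $\cS\subseteq\F_p$ is the least $w$
for which there is a random vector $(\lambda_1,\dots,\lambda_w)\in\F_p^w$, whose coordinates always sum to
an element of $\cS$, such that
\begin{equation}\label{E:cost}
  \EE\prod_{i=1}^w|g_i(\lambda_i)|\ge L^{-w}\qquad\text{for all tame $g_1,\dots,g_w$.}
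\end{equation}
We write $\cost(\lambda)$ for $\cost(\{\lambda\})$.
\end{definition}

A vector may be padded with zeros, so every $w\ge\cost(\cS)$ is admissible. Clearly $\cost(0)=0$,
$\cost(-\lambda)=\cost(\lambda)$ and $\cost(\lambda+\lambda')\le\cost(\lambda)+\cost(\lambda')$.

The vector may also be allowed to depend a little on the $g_i$. Suppose we have a list of at most $L^a$
random vectors of length $w$ with sums in $\cS$, and that for any tame $g_1,\dots,g_w$ one of them makes the
expectation in~\eqref{E:cost} at least $L^{-b}$. Choosing from the list at random shows that
\begin{equation}\label{E:list}
  \cost(\cS)\le\max(w,\lceil a+b\rceil).
\end{equation}

\begin{lemma}\label{L:pigeon}
Let $w,M\ge1$ and $w'\ge0$ be integers, with $\cost(\cS)\le w$. Suppose that for each $\sigma\in\cS$ there is
an integer $0\le m_\sigma\le M$ with $\cost(\lambda-m_\sigma\sigma)\le w'$.
Then $\cost(\lambda)\le2|\cS|Mw+w'$.
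\end{lemma}

\begin{proof}
Divide $|\cS|Mw+w'$ tame functions into $|\cS|M$ blocks of length $w$ and a last block of length $w'$.
Take a random vector of length $w$ satisfying~\eqref{E:cost} for $\cS$. For each block of length $w$ there is a
$\sigma$ such that the expectation remains at least $L^{-w}$ after conditioning on the sum being $\sigma$.
Some $\sigma$ serves for $M$ blocks. Use independent copies of the conditioned vector on $m_\sigma$ of these
blocks, a vector for $\lambda-m_\sigma\sigma$ on the last block, and zeros elsewhere. The sum is $\lambda$ and
the expectation is at least $L^{-Mw-w'}$. At most $|\cS|2^{|\cS|M}\le L^{|\cS|M}$ random vectors arise
in this way, so~\eqref{E:list} applies.
\end{proof}

\subsection{Shifts of small cost}

\begin{lemma}\label{L:base}
There is a positive integer $N_0\ll1$ such that $\cost(N_0\gamma)\ll1$ for every integer
$1\le\gamma\le e^J$ lying in $\Gamma$.
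\end{lemma}

\begin{proof}
Put $d=q_1q_2$. For tame $g$ we have $G(j):=g(j\gamma/d)=\sum_hc_he(j\theta_h)$, where the points
$\theta_h=\langle\gamma h/d\rangle$ avoid the arc $I$ of Lemma~\ref{L:arc}. By Lemma~\ref{L:q2} there are only
$O(1)$ possibilities for $I$. Fix a smooth function $\chi$ on $\R/\Z$ which is $1$ outside $I$ and $0$ on the
middle third of $I$. By Runge's theorem, $1/z$ is a uniform limit of polynomials on any proper closed arc of the
unit circle. So there is a polynomial $P$ with $P(0)=1$ and $|P(e(\theta))|\le1/2$ on the support of $\chi$.

Write $P(z)^M=\sum_{j=0}^Nr_jz^j$ and $\phi(\theta)=\chi(\theta)P(e(\theta))^M$.
Two integrations by parts give $\widehat\phi(j)\ll M^22^{-M}(1+|j|)^{-2}$, and tameness gives
$G(j)\ll(1+|j|)^{1/2}$. Hence
$$
  \sum_{j=0}^Nr_jG(j)=\sum_hc_h\phi(\theta_h)=\sum_{j\in\Z}\widehat\phi(j)G(j)\ll M^22^{-M}.
$$
Fix $M\ll1$ so that this sum has modulus at most $1/2$. As $r_0G(0)=1$, we have $|G(j)|\gg1$ for some
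$1\le j\le N$. Thus $\{j\gamma/d:1\le j\le N\}$ has cost at most $1$.
Now apply Lemma~\ref{L:pigeon} with $N_0=N!$, $\lambda=N_0\gamma$, $m_\sigma=dN!/j$ and $w'=0$.
\end{proof}

Put $Q=3J$. We next treat shifts with denominator $q\le Q$. An individual function may admit only very long
shifts of this kind. In that case it also admits long shifts with no $q$ in the denominator,
and these can be used for cancellation.

\begin{lemma}\label{L:scale}
There is an absolute constant $0<c\le1/4$ with the following property. Suppose that $2$ and the odd prime
$q\le Q$ are inert. Let $g$ be tame, and put $G(j)=g(j/(2q))$. Then there is a power of two $T\le qp$ such that:
\begin{enumerate}
\item $\sum_{|j|\le T,\ q\nmid j}|G(j)|\ge L^{-4}T$;
\item for each integer $0\le U\le cT/q^2$, we have $|G(qu)|\ge1/2$ for all but at most $(2U+1)/L$
of the integers $|u|\le U$.
\end{enumerate}
\end{lemma}

\begin{proof}
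We have $G(j)=\sum_hc_he(j\theta_h)$ with $\theta_h=\langle h/(2q)\rangle$. By Lemma~\ref{L:arc}, applied to
$(2,q)$ and to $(q,2)$, no $\theta_h$ is among the points $\frac{q-1}{2q}+\frac{i}{qp}$ with $0\le i<p$.
On the group $\frac1{qp}\Z/\Z$, the indicator function of these points has mean $1/q$.
Its other Fourier coefficients are $\omega(j)W(j)/q$, where
$$
  \omega(j)=e\Bigl(-\frac{j(q-1)}{2q}\Bigr)\bigl(1-e(-j/q)\bigr),\qquad
  W(j)=\frac1{p\,\bigl(1-e(-j/(qp))\bigr)}.
$$
The function $\omega$ has period $q$ and vanishes on $q\Z$. Evaluate the Fourier expansion at $\theta_h$,
multiply by $c_he(qu\theta_h)$, and sum over $h$. This gives, for $u\in\Z$,
\begin{equation}\label{E:hilbert}
  G(qu)=-\sum_{|j|<qp/2,\ q\nmid j}\omega(j)W(j-qu)G(j).
\end{equation}
Note that $W(j)\ll q/|j|$ for $0<|j|\le3qp/4$. If (1) failed for every power of two $T\le qp$,
then~\eqref{E:hilbert} with $u=0$ would give $1\ll qL^{-3}$, which is false.
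Let $T$ be the least power of two satisfying (1). Then
\begin{equation}\label{E:minimal}
  \sum_{|j|\le T/2,\ q\nmid j}\frac{|G(j)|}{|j|}\ll L^{-3}.
\end{equation}

In proving (2) we may assume $U\ge1$. For $|u|\le U$, express $G(qu)-G(0)$ by means of~\eqref{E:hilbert}.
When $|j|>T/2$ we have
$$
  |W(j-qu)-W(j)|=p\,|W(j)W(j-qu)|\,|1-e(u/p)|\ll q^2U/j^2 .
$$
By tameness these terms contribute $O(q^2U/T)$, which is at most $1/4$ if $c$ is small enough.

When $|j|\le T/2$, the mean of $|W(j-qu)|+|W(j)|$ over $|u|\le U$ is $O(q^2L/|j|)$.
Indeed, it is $O(q/|j|)$ if $|j|>2qU$, and $O(qL/U+q/|j|)$ otherwise.
By~\eqref{E:minimal}, the contribution of these terms has mean modulus $O(q^2L^{-2})$.
It therefore exceeds $1/4$ for a proportion at most $1/L$ of the $u$. Since $G(0)=1$, this proves (2).
\end{proof}

\begin{lemma}\label{L:prime}
If $2$ and the odd prime $q\le Q$ are inert, then $\cost(N_0/q)\ll q^4$.
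\end{lemma}

\begin{proof}
Let $w=\lceil q/c\rceil$ and $\cS=\{j/(2q):|j|<2wq,\ q\nmid j\}$. We first show that $\cost(\cS)\ll q$.
Given $2w+1$ tame functions, let $T$ be the least of the numbers attached to them by Lemma~\ref{L:scale},
and suppose that it belongs to $g_0$. Put $U=\lfloor T/(2wq)\rfloor$, so that $2U\le cT/q^2$.

Choose $j$ uniformly subject to $|j|\le T$ and $q\nmid j$, and let $u$ be $j/(2wq)$ rounded towards zero.
Independently choose a uniform integer $|r|\le U$. Assign the shift $j/(2q)$ to $g_0$, the shift $(r-u)/2$ to
$w$ of the other functions, and the shift $(-r-u)/2$ to the remaining $w$.
The shifts sum to $(j-2wqu)/(2q)\in\cS$.

For each $j$, part (2) of Lemma~\ref{L:scale}, applied with $2U$, shows that the last $2w$ factors
in~\eqref{E:cost} are all at least $1/2$ with probability at least $1-4w/L\ge1/2$.
By part (1), the expectation is at least $4^{-w-1}L^{-4}$. There are $O(wL)$ choices for $T$ and the position
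of $g_0$, so~\eqref{E:list} gives $\cost(\cS)\ll q$.

For $\sigma=j/(2q)\in\cS$, choose $0<j'<q$ with $jj'\equiv1\pmod q$, and put $m_\sigma=2N_0j'$.
Then $N_0/q-m_\sigma\sigma=N_0(1-jj')/q$ is $N_0$ times an integer of size $O(q^2)$.
By Lemma~\ref{L:base} it has cost $O(q^2)$. As $|\cS|\ll q^2$, Lemma~\ref{L:pigeon} completes the proof.
\end{proof}

\begin{proposition}\label{P:progression}
There exist $\lambda_0\in\F_p^\times$ and a positive integer $n\ll Q^6$ such that
$\cost(v\lambda_0)\le n$ for all integers $|v|\le e^J$.
\end{proposition}

\begin{proof}
Suppose that some prime $\gamma\le Q$ lies in $\Gamma$. Then $|v|$ is a sum of $O(QJ)$ powers of $\gamma$,
and Lemma~\ref{L:base} allows us to take $\lambda_0=N_0$.

Otherwise all primes up to $Q$ are inert. The product $P$ of the odd ones exceeds $e^J$, and we take
$\lambda_0=N_0/P$. By partial fractions, $v/P=b_0+\sum_{q\mid P}b_q/q$ with integers $0\le b_q<q$ and
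$|b_0|\le Q$. Now apply Lemmas~\ref{L:base} and~\ref{L:prime}.
\end{proof}

\subsection{The random variable $B$}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Take $\lambda_0$ and $n$ from Proposition~\ref{P:progression}.

\emph{Choice of $s$.}
Let $\nu_m$ be the law of $X_1+\dots+X_{2m}$, and define $a(m)$ by
$$
  e^{-a(m)}=\nu_m(0)=\frac1p\sum_zF(z)^{2m}.
$$
Then $a(0)=0$, $a(1)=\kappa$ and $a(m)\le L$, and $a$ is concave by Cauchy--Schwarz.
Put $R=\lceil L^\eps\rceil$, and let $t\ge0$ be least with $a(R^{t+1})\le\frac{R}{4n}a(R^t)$.
At each earlier step $a$ is multiplied by more than $R/(4n)$, so $t$ exists and $t\le2/\eps$.
With $m=R^t$ and $s=R^{t+1}$ we obtain
\begin{equation}\label{E:s}
  a(s+m)-a(s)\le\frac{m\,a(s)}{s}\le\frac{a(m)}{4n},\qquad
  a(m)\ge\frac{s\kappa}{R(4n)^t}\ge2s\kappa L^{-2\eps}.
\end{equation}

\emph{Definition and deficiency of $B$.}
Let $\Phi$ be the probability distribution proportional to $F^{2s}$. It is even, and its Fourier transform is
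$\widehat\Phi=\nu_s/\nu_s(0)$. Put $\Psi=\Phi^{*n}$ and $S=\sum_b\Psi(b)^2=\Phi^{*2n}(0)$.
Choose $\mathbf z=(z_1,\dots,z_{2n})$ on the hyperplane $\sum z_i=0$ with probability
$\pi(\mathbf z)=S^{-1}\prod_i\Phi(z_i)$, and set
$$
  B=z_1+\dots+z_n .
$$
The law of $B$ is $\beta=\Psi^2/S$, which is $\Gamma$-invariant. Since $\EE\,\Psi(B)^{-1}=1/S$,
Jensen's inequality gives $\DD(B)=L+\EE\log\beta(B)\ge\log(pS)$. Using $\nu_m\le\nu_m(0)$ and Jensen's
inequality again,
$$
  pS=\sum_\xi\widehat\Phi(\xi)^{2n}\ge e^{a(m)}\sum_\xi\nu_m(\xi)\widehat\Phi(\xi)^{2n}
  \ge e^{a(m)}\Bigl(\frac{\nu_{s+m}(0)}{\nu_s(0)}\Bigr)^{2n}.
$$
By~\eqref{E:s}, we conclude that $\DD(B)\ge a(m)/2\ge s\kappa L^{-2\eps}$.

\emph{Tameness.}
Put $g_i(\lambda)=F(z_i+\lambda)/F(z_i)$, and call $\mathbf z$ good if all the $g_i$ are tame.
For every $\lambda$ we have $\EE\,g_i(\lambda)^{2s}\le\Phi^{*2n}(\lambda)/S\le1$, because
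$\widehat\Phi\ge0$. By the inequalities of H\"older and Markov, the mean of $g_i(j\lambda)^2$ over $|j|\le N$
exceeds $4$ with probability at most $4^{-s}$. Exclude this event for all $i$, all fractions $\lambda$ in the
definition of tameness, and all powers of two $N\le2p$. Then $\sum_{|j|\le N}g_i(j\lambda)^2$ is at most $20N$
for every $N\le p$, and at most $80N$ for larger $N$ by periodicity. As $s\ge L^\eps$, the probability that
$\mathbf z$ is not good is at most $4nLe^{2J}4^{-s}\le L^{-2}$.

\emph{Shifting $B$.}
Let $y=v\lambda_0$ with $|v|\le e^J$. Both $y$ and $-y$ have cost at most $n$. So there is a random vector
$\boldsymbol\lambda\in\F_p^{2n}$, whose two halves sum to $y$ and $-y$, such that for every good $\mathbf z$
$$
  \EE\,\pi(\mathbf z+\boldsymbol\lambda)=\pi(\mathbf z)\,\EE\prod_ig_i(\lambda_i)^{2s}
  \ge L^{-4ns}\pi(\mathbf z).
$$
The law of $\boldsymbol\lambda$ does not depend on $\mathbf z$. Summing over the good $\mathbf z$ with
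$z_1+\dots+z_n=b$ therefore gives
$$
  \beta(b+y)\ge L^{-4ns}\,\PP(B=b,\ \mathbf z\text{ good}).
$$
It follows that $\beta(B+y)\ge L^{-4ns-2}\beta(B)$ except with probability at most $2L^{-2}$.
Since $\beta$ is $\Gamma$-invariant, the same holds with $yX$ in place of $y$.
Gibbs' inequality with $\rho=(\beta+1/p)/2$ now yields
$$
  \HH(B+yX)-\HH(B)\le\log2+(4ns+2)\Lambda+2/L\le sL^\eps. \qedhere
$$
\end{proof}

\section{Discriminant Bounds}\label{S:bounds}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Theorem~\ref{T:mcgown} handles any bounded range of $\ell$, so let $\ell$ be large. We claim that
\begin{equation}\label{E:final}
  \kappa^2\le2L^{1+5\eps}.
\end{equation}
This is clear if $k<L^2$. Otherwise Theorem~\ref{T:mix} in the appendix supplies $m\le L^{1+2\eps}/\kappa$
integers $0\le v_i\le e^J$ such that $Y=\lambda_0\sum v_iX_i$ has $\HH(Y)\ge L-1$.
Then $\HH(B+Y)\ge L-1$ as well. By Theorem~\ref{T:B} and~\eqref{E:KV},
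$$
  s\kappa L^{-2\eps}-1\le\HH(B+Y)-\HH(B)\le msL^\eps\le sL^{1+3\eps}/\kappa,
$$
which gives~\eqref{E:final}.

By~\eqref{E:crude} we have $L\le17\log\ell$, and hence $\kappa\le(\log\ell)^{1/2+3\eps}$.
Since $f=k\ell+1$ and $\Delta=f^{\ell-1}$, the theorem follows on replacing $\eps$ by $\eps/3$.
All the constants used are computable, including that of Lemma~\ref{L:konyagin}, which comes from
Dobrowolski's effective bound for the Mahler measure.
\end{proof}

\appendix
\section{An Entropy Estimate for Multiplicative Subgroups}\label{S:appendix}

Here $\Gamma$ is any subgroup of $\F_p^\times$ of order $k\ge L^2$. We keep the notation from the start
of \S\ref{S:prelim}.

\begin{theorem}\label{T:mix}
There exist $m\le L^{1+2\eps}/\kappa$ and integers $0\le v_1,\dots,v_m\le e^J$ such that
$\DD(v_1X_1+\dots+v_mX_m)\le1$.
\end{theorem}

We quote Konyagin's lemma~\cite{konyagin} in the form given in~\cite[Lemma~6]{BV}.

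\begin{lemma}[Konyagin]\label{L:konyagin}
There is an absolute constant $C$ such that if $a\in\F_p^\times$ has order greater than $CL\log\Lambda$,
$x\in\F_p^\times$ and $m\ge CL\Lambda^4$, then $\sum_{i=0}^m\|\langle xa^i\rangle\|^2\ge1/(C\Lambda)$.
\end{lemma}

Take for $a$ a generator of $\Gamma$, and average over $x$ in a coset of $\Gamma$.
Since $\cos2\pi\theta\le1-8\|\theta\|^2$, we find that
\begin{equation}\label{E:gap}
  \operatorname{Re}\EE\,e_p(\xi X)\le1-L^{-2}\qquad(\xi\ne0).
\end{equation}

\subsection{Polarization}

A \emph{source} $\cA=(A\mid V)$ is a random variable $A\in\F_p$ together with a finite, possibly empty,
tuple $V$ of random variables in $\F_p$. We put $\DD(\cA)=\DD(A\mid V)$. The source is \emph{invariant} if
$(hA,hV)$ has the same law as $(A,V)$ for all $h\in\Gamma$. Sources are added independently:
$\cA+\cA'=(A+A'\mid V,V')$. Thus $\DD(\cA+\cA')\le\min(\DD(\cA),\DD(\cA'))$.

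When $(A',V')$ is an independent copy of $(A,V)$, define
$$
  \cA^+=\cA+\cA,\qquad \cA^-=(A\mid A+A',V,V').
$$
Both operations preserve invariance. We have the fibring inequality
\begin{equation}\label{E:fibre}
  \DD\Bigl(\sum_i\cA_i^+\Bigr)+\DD\Bigl(\sum_i\cA_i^-\Bigr)\ge2\,\DD\Bigl(\sum_i\cA_i\Bigr),
\end{equation}
with equality for a single summand. To see this, apply the chain rule to the pair
$\bigl(\sum(A_i+A_i'),\sum A_i\bigr)$, and in the second term condition further on every $A_i+A_i'$.

Fix a sequence of independent fair signs, and let $\cA^{(t)}$ be the result of applying the first $t$ of them
to $\cA$. By~\eqref{E:fibre}, $\DD(\cA^{(t)})$ is a martingale and $\DD(\cA^{(t)}+\cW^{(t)})$ is a
submartingale, for any sources $\cA$ and $\cW$. Put $\delta=L^{-4}$ and $T=\lfloor\Lambda^5\rfloor-1$.

\begin{lemma}\label{L:slow}
If $\cA$ is invariant and $\DD(\cA)\le L-\delta$, then the sum of $M\ge L^{14}$ copies of $\cA$
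has deficiency at most $\delta/2$.
\end{lemma}

\begin{proof}
Let $\mu$ be the conditional law of $A$ given $V$, and put $\eta=1-\max\mu$. By Fano's inequality,
$\HH(\mu)\le2\sqrt\eta+\eta L\le2L\sqrt\eta$. So if $A,A'$ are conditionally independent samples from $\mu$,
then $\PP(A\ne A')\ge\EE\eta\ge(\delta/2L)^2$. The law of $A-A'$ is $\Gamma$-invariant, and~\eqref{E:gap} gives
$\EE|\widehat\mu(\xi)|^2\le1-L^{-12}/4$ for $\xi\ne0$. Any law $\nu$ has deficiency at most
$\log(p\sum\nu^2)\le\sum_{\xi\ne0}|\widehat\nu(\xi)|^2$. The deficiency of the sum is therefore at most
$p(1-L^{-12}/4)^M\le\delta/2$.
\end{proof}

\begin{lemma}\label{L:polar}
If $\cA$ is invariant and $x_t=\DD(\cA^{(t)})$, then $\EE\,x_T(1-x_T/L)\le L^{-3}$.
\end{lemma}

\begin{proof}
On the region $0<y\le x$ put $\phi(x,y)=y^2/x^2-10\log x$. With $\sigma=y/x$, the second derivative of $\phi$
in the direction $(\alpha,\beta)$ is
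$$
  x^{-2}\bigl(\beta^2+(\beta-4\sigma\alpha)^2+10(1-\sigma^2)\alpha^2\bigr)\ge\beta^2/x^2 .
$$
Let $y_j$ be $\delta$ plus the deficiency of the sum of $2^j$ copies of $\cA$, so that
$y_0\ge y_1\ge\dots\ge\delta$. With $r=\lceil14\log_2L\rceil$, define
$\Omega(\cA)=\sum_{j=0}^{r-1}\phi(y_0,y_j)$. Then $\Omega\ll\Lambda^2$ for every source.

Passing to $\cA^+$ replaces $(y_0,y_j)$ by $(y_1,y_{j+1})$. By~\eqref{E:fibre}, passing to $\cA^-$ replaces it
by $(2y_0-y_1,y)$, where $2y_j-y_{j+1}\le y\le2y_0-y_1$. As $\phi$ increases with its second variable,
$$
  \frac{\Omega(\cA^+)+\Omega(\cA^-)}2-\Omega(\cA)\ge\sum_{j=0}^{r-1}\frac{(y_j-y_{j+1})^2}{8y_0^2}
  \ge\frac{(1-y_r/y_0)^2}{8r}.
$$
If $\delta\le\DD(\cA)\le L-\delta$, then $y_r\le\frac34y_0$ by Lemma~\ref{L:slow}, and the right side
is $\gg1/\Lambda$.

Let $\tau$ be the first time at which $x_t$ lies outside $[\delta,L-\delta]$. We have shown that
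$\EE\tau\ll\Lambda^3$, whatever the invariant source we start from. Applying Markov's inequality on consecutive
blocks of $O(\Lambda^3)$ steps gives $\PP(\tau>T)\le\exp(-c'\Lambda^2)$ with $c'>0$ absolute.
Finally, $x_t(1-x_t/L)$ is a supermartingale, so its mean at time $T$ is at most
$\delta+L\,\PP(\tau>T)\le L^{-3}$.
\end{proof}

For jointly distributed $U,U',V$, with $Z=U+U'$, define
\begin{align*}
  E(U,U'\mid V)&=\II(U;U'\mid V)+\II(U;Z\mid V)+\II(U';Z\mid V)\\
  &=2\HH(Z\mid V)-\HH(U\mid V)-\HH(U'\mid V)+3\,\II(U;U'\mid V).
\end{align*}

\begin{proposition}\label{P:product}
If $\cA$ is invariant and $\cU=(U\mid V)$, then
$$
  \DD(\cA+\cU)\le\frac{\DD(\cA)\,\DD(\cU)}{L}+\Lambda^5E(U,U'\mid V)+L^{-3}.
$$
\end{proposition}

\begin{proof}
For a source $\cW$ put $d(\cW)=\DD(\cW)-\DD(\cW+\cW)$. Then $\DD(\cW^\pm)=\DD(\cW)\mp d(\cW)$, and
$d(\cW^{(t)})$ is a supermartingale. Hence $\EE|\DD(\cW^{(T)})-\DD(\cW)|\le Td(\cW)$, and so
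$$
  \DD(\cA+\cW)\le\EE\,\DD(\cA^{(T)}+\cW^{(T)})\le\EE\min\bigl(x_T,\DD(\cW)\bigr)+Td(\cW).
$$
For $x,y\in[0,L]$ we have $\min(x,y)\le xy/L+x(1-x/L)$. By Lemma~\ref{L:polar},
\begin{equation}\label{E:doubling}
  \DD(\cA+\cW)\le\DD(\cA)\DD(\cW)/L+Td(\cW)+L^{-3}.
\end{equation}

By averaging over the values of $V$, we may assume that $V$ is empty. Write $E=E(U,U')$.
We repeat the Balog--Szemer\'edi--Gowers argument of~\cite{GGMT}. Let $(U_1,U_1')$ and $(U_2,U_2')$ be
conditionally independent copies of $(U,U')$ given $Z$, and put $Y=U_1-U_2'=U_2-U_1'$. By submodularity,
$$
  \HH(Y)+\HH(Y,U_1,U_1')\le\HH(Y,U_1)+\HH(Y,U_1')\le2\HH(U)+2\HH(U').
$$
Here $\HH(Y,U_1,U_1')=2\HH(U,U')-\HH(Z)$, so $\HH(Y)\le\HH(Z)+2\,\II(U;U')$. As $U_1+U_2=Y+Z$, we get
$$
  \HH(U_1+U_2\mid Z)-\HH(U\mid Z)\le\HH(Y)-\HH(U,U')+\HH(Z)\le E .
$$
Let $\cW_z$ be the variable $U$ conditioned on $Z=z$. On average over $z$ we have $d(\cW_z)\le E$ and
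$\DD(\cW_z)=\DD(U)+\II(U;Z)\le\DD(U)+E$. Also $\DD(\cA+\cU)$ is at most the average of $\DD(\cA+\cW_z)$.
Averaging~\eqref{E:doubling} finishes the proof.
\end{proof}

\subsection{Random linear forms}

A \emph{row of level $j$} is a vector whose entries are independent binomial variables with parameters $2^j$
and $1/2$. The sum of two independent rows of level $j$ has level $j+1$. We shall always have $2^j<p$, so an
entry takes each value modulo $p$ with probability at most $1/2$. A vector of such entries lies in a given
subspace of codimension $b$ with probability at most $2^{-b}$. Hence an $r\times r'$ matrix of such entries
has full rank over $\F_p$ except with probability at most $2^{-|r-r'|}$.

All rows are independent of each other and of the $X_i$. Entropies are computed with the rows fixed and are
then averaged over the rows. Any source made of fixed linear forms in the $X_i$ is invariant.

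\begin{proposition}\label{P:low}
There is a sum $Y=\sum v_iX_i$ of at most $L^{1+3\eps/2}/\kappa$ terms, with integers $0\le v_i\le e^{J/2}$,
such that $\DD(Y)\ll L\Lambda^{-15}$.
\end{proposition}

\begin{proof}
Put $n=\lceil L^\eps\rceil$ and $R=\lceil\Lambda^{21}\rceil$. Let $A_0=X$. Given $A_t$, let $\mathbf A_t$ be
a vector of $n$ independent copies of it, and let $A_{t+1}=v\cdot\mathbf A_t$, where $v\in\{0,\dots,2^R\}^n$
maximizes the entropy. Stop at the first $t$ with
\begin{equation}\label{E:stop}
  \HH(A_{t+1})\le\frac{n}{2R^2}\HH(A_t),
\end{equation}
and write $\mathbf A=\mathbf A_t$ and $a=\HH(A_t)$. We have $L\ge a\ge\kappa\,(n/(2R^2))^t$.
In particular the process does stop, and $t\le2/\eps$.

For $1\le i,j\le R$ let $v_{i,j}$ be a row of level $j$ and length $n$. Let $V_i$ be the tuple of all
$v_{i',j}\cdot\mathbf A$ with $i'<i$. For $1\le i,j\le R+1$ put $h(i,j)=\HH(v\cdot\mathbf A\mid V_i)$,
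where $v$ is a new row of level $j$. By~\eqref{E:stop} we have $\HH(V_i)\le na/2$, so
$\HH(\mathbf A\mid V_i)\ge na/2$. With probability at least $1-2^{-n}$, the forms given by $2n$ new rows
determine $\mathbf A$. Therefore
\begin{equation}\label{E:range}
  a/5\le h(i,j)\le na .
\end{equation}

For $i,j\le R$ take $U=v\cdot\mathbf A$ as above and $U'=v_{i,j}\cdot\mathbf A$. Both $h(i,j)$ and
$h(i,j+1)=\HH(U+U'\mid V_i)$ are at least $\HH(U\mid U',V_i)\ge h(i+1,j)$. So the numbers
$$
  \alpha_{i,j}=\log\frac{h(i,j+1)}{h(i+1,j)},\qquad \beta_{i,j}=\log\frac{h(i,j)}{h(i+1,j)}
$$
are non-negative. The sums of $\beta_{i,j}$ and of $\alpha_{i,j}-\beta_{i,j}$ telescope, and by~\eqref{E:range}
each is at most $R\log5n$. Fix $i,j$ with $\alpha_{i,j}+\beta_{i,j}\le3R^{-1}\log5n$, and put $h=h(i,j)$. Then
$$
  E(U,U'\mid V_i)\le2\bigl(h(i,j+1)-h\bigr)+3\bigl(h-h(i+1,j)\bigr)\ll h\Lambda^{-20}.
$$

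Let $Y$ be any invariant random variable independent of $\mathbf A$. Apply Proposition~\ref{P:product},
average over the rows, and drop the conditioning on $V_i$. We find a value of $v$ for which
$$
  \DD(Y+v\cdot\mathbf A)\le(1-h/L)\,\DD(Y)+O(h\Lambda^{-15}).
$$
Start from $Y=0$ and take $\lceil L\Lambda/h\rceil$ such steps, each with a new copy of $\mathbf A$.
The result has $\DD(Y)\ll L\Lambda^{-15}$. Its coefficients are at most $2^{R(t+1)}\le e^{J/2}$, and its number
of terms is $\ll n^{t+1}L\Lambda/a\le n(2R^2)^tL\Lambda/\kappa$, which is within the stated bound.
\end{proof}

It remains to remove the last part of the deficiency.

\begin{proof}[Proof of Theorem~\ref{T:mix}]
Take $Y$ from Proposition~\ref{P:low} and put $M=\lceil\Lambda^7\rceil$, so that $M^2\DD(Y)\le L/2$.
For $n\ge0$ let $\mathbf Y$ be a vector of $n$ independent copies of $Y$. For $1\le i,j\le M+1$ let $v_{i,j}$
be a row of length $n$ and level $M+1-j$, and put $Z_{i,j}=v_{i,j}\cdot\mathbf Y$. Let $G_u=G_u(n)$ be the
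deficiency of the square array $(Z_{i,j})_{i,j\le u}$, with $G_0=0$.

Fix $1\le u\le M$. Within this square, let $V_i$ consist of the entries with first index less than $i$,
and let $V_{i,j}$ consist of the entries which precede $Z_{i,j}$ lexicographically.
For $1\le i\le u+1$ and $0\le j\le u$ put $b(i,j)=\DD(v\cdot\mathbf Y\mid V_i)$, where $v$ is a new row of level
$M+1-j$. For $1\le i,j\le u$ put $E_{i,j}=E(Z_{i,j},v\cdot\mathbf Y\mid V_{i,j})$.
Since $V_i\subseteq V_{i,j}$ and $(V_{i,j},Z_{i,j})\subseteq V_{i+1}$, we have
$$
  E_{i,j}\le2\bigl(b(i+1,j)-b(i,j-1)\bigr)+3\bigl(b(i+1,j)-b(i,j)\bigr).
$$
On summing, we obtain
\begin{equation}\label{E:boundary}
  \sum_{i,j=1}^uE_{i,j}\le5\sum_{j=1}^ub(u+1,j)+2\sum_{i=1}^ub(i,u)\le5(G_{u+1}-G_{u-1}).
\end{equation}
The last step is the chain rule. The sum over $j$ is at most $G_{u+1}-G_u$, as we see by adjoining
$Z_{u+1,1},\dots,Z_{u+1,u}$ to the square of side $u$. The sum over $i$ is at most $G_u-G_{u-1}$, as we see by
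adjoining $Z_{1,u},\dots,Z_{u,u}$, in this order, to the square of side $u-1$.

Now increase $n$ by $n'=M^2+2$. This adds an independent array $Z'$ to the square; define $V'_{i,j}$ from $Z'$
as before. With probability at least $3/4$, the new $u^2\times n'$ matrix of coefficients has rank $u^2$.
In that case, conditioning on the copies of $Y$ outside an invertible minor shows that
$\DD(Z')\le u^2\DD(Y)\le L/2$. So on average $\DD(Z'_{i,j}\mid V'_{i,j})\le5L/8$.
By the chain rule, Proposition~\ref{P:product} and~\eqref{E:boundary},
\begin{align*}
  G_u(n+n')&\le\sum_{i,j=1}^u\DD(Z_{i,j}+Z'_{i,j}\mid V_{i,j},V'_{i,j})\\
  &\le\tfrac58G_u(n)+5\Lambda^5\bigl(G_{u+1}(n)-G_{u-1}(n)\bigr)+M^2L^{-3}.
\end{align*}

Put $\rho=\exp(-1/(50\Lambda^5))$ and $G(n)=\sum_{u=1}^M\rho^uG_u(n)$. Then
$$
  \sum_{u=1}^M\rho^u\bigl(G_{u+1}(n)-G_{u-1}(n)\bigr)\le(\rho^{-1}-\rho)\,G(n)+2\rho^M(M+1)^2L .
$$
Since $5\Lambda^5(\rho^{-1}-\rho)\le1/4$ and $\rho^M\le\exp(-\Lambda^2/50)$, it follows that
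$$
  G(n+n')\le\tfrac78G(n)+L^{-2}.
$$
As $G(0)\le M^3L$, after $O(\Lambda)$ steps we reach $G(n)\le1/2$ with $n\ll\Lambda^{15}$.
Then $G_1(n)\le1$, so $\DD(v\cdot\mathbf Y)\le1$ for some $v\in\{0,\dots,2^M\}^n$.
Written in terms of the $X_i$, this sum has at most $L^{1+2\eps}/\kappa$ terms, with coefficients at most
$2^Me^{J/2}\le e^J$.
\end{proof}

\end{document}
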